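\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[1]{\langle #1\rangle}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\Pers}{\mathrm{Pers}}
\newcommand{\pers}{\mathrm{pers}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

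\begin{document}

\title{Wasserstein convergence of Vietoris--Rips persistence diagrams for samplings of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \v Cech persistence diagram of a random sample of a generic $m$-dimensional submanifold is known to converge for the Wasserstein distance $\OT_p$ when $p>m$. We study the same question for the Vietoris--Rips filtration, and find that the answer depends on the homological degree $i$. Let $m\geq2$. In degrees $i\leq 2$, convergence holds exactly when $p>m$, on every compact $C^2$ submanifold and with no genericity assumption. In every degree $i\geq3$, this statement is false. The critical exponent over all submanifolds lies between $im/2$ and $im/2+1$ for $3\leq i\leq m+1$, and it grows linearly with $i$ in general. Genericity does not restore the exponent $m$: in degree $m+1$, convergence fails for $p\leq m(m+1)/2$ on the round sphere and on all its small perturbations. Our main tool is a bound of order $\delta^{-im/2}$ on the number of classes that persist from a scale $r$ to the scale $r+\delta$. It is optimal up to logarithms for $2\leq i\leq m+1$.
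\end{abstract}

\section{Introduction}

Topological Data Analysis describes a dataset through the homology of a growing family of spaces built on it. In practice, the usual choice is the \textit{Vietoris--Rips filtration} (Rips filtration for short), since it only requires pairwise distances. Given a compact set $\A\subset\R^d$ and a scale $t\geq0$, the simplices of the complex $\Rips_t(\A)$ are the finite subsets of $\A$ of diameter at most $t$. The \textit{persistence diagram} (PD) $\dgm_i(\A)$ has one point $u=(u_1,u_2)$ for each $i$-dimensional feature that is born at scale $u_1$ and dies at scale $u_2$. Homology is taken over an arbitrary field, and the single infinite point in degree $0$ is omitted.

PDs are compared using the Wasserstein distances
\[
\OT_p(a,b)=\inf_\gamma\Big(\sum_u\|u-\gamma(u)\|_\infty^p\Big)^{1/p},\qquad 1\leq p<\infty,
\]
where $\gamma$ ranges over the matchings between $a$ and $b$ in which points may be sent to the diagonal. The case $p=\infty$ is the bottleneck distance. For Rips PDs, it is controlled by the Hausdorff distance \cite{CSO}:
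\begin{equation}\label{eq:bottleneck}
\OT_\infty(\dgm_i(\A),\dgm_i(\B))\leq 2d_H(\A,\B).
\end{equation}
This inequality gives no information on how many points lie near the diagonal. Their number governs the distances $\OT_p$ with $p<\infty$, the \textit{total persistence} $\Pers_p(a)=\sum_{u\in a}\pers(u)^p$, where $\pers(u)=(u_2-u_1)/2$, and the continuity of common feature maps \cite{DL}.

For the \v Cech filtration, Arnal, Cohen-Steiner and Divol \cite{ACD} showed that the PD of an i.i.d.\ sample of a generic $m$-dimensional submanifold converges for $\OT_p$ when $p>m$, and that this exponent is optimal. They left the Rips filtration open. Their proof rests on the Morse theory of a distance function on $\R^d$, and so does not apply to Rips complexes. Neither does the earlier Wasserstein stability theorem of \cite{CEHM}, as is stressed in \cite{ST}. The main difficulty lies at macroscopic scales, where the Rips complexes of $\M$ are unknown even for round spheres, and where those of a dense sample can have many more holes than those of $\M$. We show that these holes can nevertheless be counted.

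\medskip

\textbf{Contributions.} Throughout, $\M\subset\R^d$ is a compact $C^2$ submanifold of dimension $m\geq1$, without boundary and not necessarily connected. The set $\A_n$ consists of the first $n$ terms of an i.i.d.\ sequence whose law $P$ has a density on $\M$ bounded between two positive constants. We say that \textit{convergence holds} if $\E[\OT_p^p(\dgm_i(\A_n),\dgm_i(\M))]\to0$.
\begin{itemize}
\item \textbf{\Cref{thm:betti}:} The number of $i$-dimensional classes of $\A_n$ that persist from a fixed scale $r$ to the scale $r+\delta$ is $O(\delta^{-im/2})$ with high probability, up to a power of $\log n$. For arbitrary subsets of $\M$ it is $O(\delta^{-(i+1)m/2})$, which gives a deterministic Wasserstein stability theorem (\Cref{cor:stability}).
\item \textbf{\Cref{thm:convergence}:} For every $\M$, convergence holds when $p>m$ in degrees $i\leq2$, and when $p>im/2+1$ in degrees $i\geq3$.
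\item \textbf{\Cref{thm:lower}:} Let $m\geq2$. Convergence never holds for $p\leq m$. For $2\leq i\leq m+1$, there is a submanifold on which it fails for all $p\leq im/2$. For $i=m+1$, this happens on the round sphere and on every small perturbation of it.
\end{itemize}
Let $p^*(m,i)$ be the smallest exponent above which convergence holds for all $d$, $\M$ and $P$. For $m\geq2$, our results read
\begin{equation}\label{eq:summary}
\begin{aligned}
p^*(m,i)&=m &&\text{if } i\leq2,\\
\frac{im}2\leq p^*(m,i)&\leq\frac{im}2+1 &&\text{if } 3\leq i\leq m+1,\\
\Big\lfloor\frac{i+1}{m+2}\Big\rfloor\frac{m(m+1)}2\leq p^*(m,i)&\leq\frac{im}2+1 &&\text{if } i>m+1.
\end{aligned}
\end{equation}
In particular, \textit{the intrinsic dimension is the critical exponent for Rips PDs if and only if $i\leq2$}, and no finite $p$ works in all degrees. We do not determine the exact value of $p^*(m,i)$ for $i\geq3$.

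\medskip

\textbf{Related work.} Adapting an argument of Goff \cite{Goff}, Schweinhart \cite{Sch21} proved that the Rips PD of degree $1$ of $k$ points of $\R^d$ has $O(k)$ points. The upper bounds in degrees $0$ and $1$ follow at once from his work, and we claim no novelty for them. In degree $i\geq2$, passing to a net and counting simplices as in \cite{Sch21} gives the exponent $(i+1)m$, and Goff's packing argument lowers it to $im$. We halve the latter. For random samples, the order of the total persistence in higher degrees was known in the cube \cite{DP}, and on more general supports under the hypothesis that the expected number of points of the PD is $O(n)$ \cite{Sch20}. We will see that this hypothesis fails for the Rips filtration of the round sphere. The stability results of \cite{ST} compare finite point clouds through a transport distance, and do not give convergence to the PD of $\M$.

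Persistent Betti numbers between scales $r$ and $(1+\eps)r$ are linear in the number of points when $\eps$ is fixed \cite{Sheehy,EKK}. Edelsbrunner, Kahle and Kanazawa \cite{EKK} ask what happens when $\eps\to0$, which is the regime studied here. Short macroscopic features in dense samples were observed for circles and ellipses in \cite{AA,AAM,AAR}. The inscribed regular simplex, which we use in \Cref{sec:lower}, marks the first change in the Rips complexes of a sphere \cite{LMO}. M\'emoli and Wang \cite{MW} recently proved that closed real-analytic Riemannian manifolds have finite Rips PDs in each degree. Their result concerns the manifold itself and not its samples.

Several of our tools are borrowed. \Cref{lem:remove} is a chain-level form of Goff's packing argument. The ellipsoids of \Cref{sec:ellipsoids} are variants of the Dikin ellipsoids of convex optimization \cite{NN}, and they play the role that Macbeath regions play in polytope approximation \cite{AFM}. The separation argument of \Cref{sec:two} follows ideas of Minty \cite{Minty} and Dudley \cite{Dudley}. Maximal simplices are used to detect Rips homology in, e.g., \cite{AV}.

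\medskip

\textbf{Outline.} \Cref{sec:subsets} bounds the persistent Betti numbers of deterministic subsets of $\M$. \Cref{sec:random} treats random samples, refines the bound in degree $2$, and proves convergence. \Cref{sec:lower} contains the lower bounds. Two routine lemmas are proved in the Appendix.

\medskip

\textbf{Notation.} We let $D=\diam(\M)$. We write $\beta_i^{r,r'}(\A)$ for the rank of the map $H_i(\Rips_r(\A))\to H_i(\Rips_{r'}(\A))$, and $N_i(\A,\delta)$ for the number of points $u\in\dgm_i(\A)$ whose \textit{length} $u_2-u_1$ is larger than $\delta$. The constants $c,C$, and those hidden in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $\M$, $P$, $i$ and $p$. Ellipsoids are solid and nondegenerate, and $\lambda E$ is the dilate of $E$ about its center.

\section{Rips persistence diagrams for subsets of submanifolds}\label{sec:subsets}

The Rips PD of a compact set is well defined \cite{CSO}, and \eqref{eq:bottleneck} implies that
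\begin{equation}\label{eq:transfer}
N_i(\A,\delta)\leq N_i(\B,\delta/2)\qquad\text{whenever } d_H(\A,\B)<\delta/8.
\end{equation}
Any compact $\A\subset\M$ is that close to a set $\B\subset\M$ of $O(\delta^{-m})$ points. The PD of $\B$ has $O(\#\B)$ points in degree $0$, and also in degree $1$ by \cite{Sch21}. Hence
\begin{equation}\label{eq:low}
N_i(\A,\delta)\lesssim\delta^{-m}\qquad\text{for } i\in\{0,1\}\text{ and } 0<\delta\leq D.
\end{equation}

In higher degrees, our best bound requires a mild regularity property, which random samples will satisfy. Fix finitely many $C^2$ embeddings $\phi_\alpha:\overline B(0,3)\subset\R^m\to\M$, called charts, such that the sets $\phi_\alpha(B(0,1))$ cover $\M$.

\begin{definition}
A finite set $\A\subset\M$ is $L$-spread if, for every chart $\phi_\alpha$ and every ellipsoid $E$ with $2E\subset B(0,3)$, the set $\phi_\alpha^{-1}(\A)\cap E$ lies in the convex hull of at most $L$ points of $\phi_\alpha^{-1}(\A)\cap2E$.
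\end{definition}

\begin{theorem}[Persistent Betti numbers]\label{thm:betti}
Let $\A\subset\M$ be finite, let $i\geq1$ and let $0<\delta\leq r\leq D$. Then
\[
\beta_i^{r,r+\delta}(\A)\lesssim r^{-m}(r/\delta)^{(i+1)m/2}.
\]
If $\A$ is $L$-spread, then
\[
\beta_i^{r,r+\delta}(\A)\lesssim L^i\,r^{-m}(r/\delta)^{im/2}.
\]
\end{theorem}

The idea is the following. A vertex of a simplex must be known with precision $\delta$ only in the directions of the edges whose length is close to $r$. In the other directions, precision $\sqrt\delta$ is enough. The extra precision required by such an edge is paid for by the constraint that the edge puts on the simplex, so that each vertex costs $\delta^{-m/2}$ on average. When $\A$ is spread, one vertex is free.

\subsection{Labeled complexes}

Fix $0<r\leq D$ and let $\rho=c_0r$, where $c_0$ is a small constant. A \textit{cell} $Q$ is a map $\psi_Q:x\in B(0,3)\mapsto\phi_\alpha(x_Q+\rho x)$, where $\phi_\alpha$ is a chart and $x_Q$ belongs to a fixed maximal $(\rho/2)$-separated subset of $B(0,1)$. There are $O(r^{-m})$ cells, the sets $\psi_Q(B(0,1))$ cover $\M$, and the image of each cell has diameter at most $r/2$. Two cells are \textit{neighbors} if their images are within distance $3r$. Each cell has $O(1)$ neighbors.

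For $v=(Q,x)$ and $v'=(Q',x')$, let
\[
q(v,v')=r^{-2}\|\psi_Q(x)-\psi_{Q'}(x')\|^2,
\]
and let $g_{vv'}\in\R^m$ be the gradient of this quantity with respect to $x$. We identify $v$ with its coordinate $x$ when the cell is clear. For neighboring cells, the first and second derivatives of $q$ are bounded uniformly in $r$. Thus there is $K=K(\M)$ such that $g_{vv'}$ is bounded by $K$, is $K$-Lipschitz in each variable, and
\begin{equation}\label{eq:taylor}
\big|q(u,u')-q(v,v')-\dotp{g_{vv'},u-v}-\dotp{g_{v'v},u'-v'}\big|\leq K(\|u-v\|^2+\|u'-v'\|^2)
\end{equation}
whenever $u$ has the same cell as $v$, and $u'$ the same cell as $v'$.

Give each cell $Q$ two \textit{labels}, $Q$ and $Q^*$. (Starred labels are only used in \Cref{sec:two}.) A \textit{vertex} consists of a label of some cell $Q$ and a point $x\in B(0,2)$ with $\psi_Q(x)\in\A$. Order the labels with the starred ones first, and order the vertices compatibly with their labels. Let $X_t$ be the complex whose simplices are the sets of vertices on which $q\leq t$. Vertices with the same cell are adjacent in $X_t$ for $t\geq1$.

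Forgetting labels defines maps $X_t\to\Rips_{r\sqrt t}(\A)$ that commute with the inclusions. Any choice of one vertex above each point of $\A$ is an inverse up to contiguity. Hence these maps are homotopy equivalences, and every class of $H_i(X_t)$ is represented by a cycle whose vertices are unstarred and have coordinates in $B(0,1)$.

Let $\sigma=[v_0<\dots<v_k]$ be a simplex, and let $\ell$ be the label of $v_0$. We set
\[
\pi(\sigma)=\begin{cases}(\ell,[v_1,\dots,v_k])&\text{if no other vertex of $\sigma$ has label $\ell$,}\\0&\text{otherwise.}\end{cases}
\]
We extend $\pi$ linearly to chains, with values in the vector space spanned by all pairs made of a label and a simplex. The next lemma says that the position of the first vertex can be forgotten.

\begin{lemma}\label{lem:remove}
Let $i\geq1$, $h>0$ and $J\subset[1,4]$, and let $\cP$ be a set of pairs. Assume that for every $t\in J$, every $i$-cycle of $X_t$ is homologous in $X_{t+h}$ to a cycle $\zeta$ such that $\pi(\zeta)$ is in the span of $\cP$. Then at most $\#\cP$ persistence intervals of $(H_i(X_t))_t$ contain $[t,t+h]$ for some $t\in J$.
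\end{lemma}

\begin{proof}
We first show that for $t\geq1$, a cycle of $X_t$ in $\ker\pi$ is a boundary. Fix a label $\ell$. For a possibly empty simplex $\tau$ of $X_t$ whose labels all come after $\ell$, let $W_\tau$ be the set of vertices with label $\ell$ that are adjacent to every vertex of $\tau$. It is empty or spans a simplex. Hence the kernel $\overline C(W_\tau)$ of the augmentation of its chain complex is acyclic. The chains in $\ker\pi$ whose simplices have first label $\ell$ form the space $\bigoplus_\tau\overline C(W_\tau)*\tau$, where $*$ is the join. As $W_\tau\subset W_{\tau'}$ for $\tau'\subset\tau$, this space is a subcomplex. Its filtration by $\#\tau$ has acyclic quotients, so it is acyclic. Therefore $\ker\pi$, which is the direct sum of these subcomplexes, is acyclic.

Now consider $N$ intervals, the $k$-th of which contains $[t_k,t_k+h]$ with $t_k\in J$. Represent the generator of the $k$-th interval by a cycle $\zeta_k$ of $X_{t_k+h}$ with $\pi(\zeta_k)$ in the span of $\cP$. If $N>\#\cP$, there is a nontrivial relation $\sum_k\lambda_k\pi(\zeta_k)=0$. Let $t$ be the largest $t_k$ with $\lambda_k\neq0$. Then $\sum_k\lambda_k\zeta_k$ is a boundary in $X_{t+h}$. This is impossible, since its component on an interval with $t_k=t$ and $\lambda_k\neq0$ is nonzero.
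\end{proof}

We will also need to move a vertex in a way that depends on the simplex in which it is considered.

\begin{lemma}\label{lem:move}
Let $Z\subset Y$ be finite simplicial complexes. For each simplex $\tau$ of $Z$ and each $v\in\tau$, let $f_\tau(v)$ be a vertex of $Y$. For a flag $F=(\tau_0\subset\dots\subset\tau_k)$ of simplices of $Z$, let
\[
f(F)=\{f_{\tau_j}(v):\ v\in\tau_0,\ 0\leq j\leq k\}.
\]
Assume that $\tau_0\cup f(F)$ is a simplex of $Y$ for every flag $F$. Then there is a chain map $\Phi:C(Z)\to C(Y)$, homotopic to the inclusion, such that every simplex occurring in $\Phi(\sigma)$ is contained in $f(F)$ for some flag $F$ of faces of $\sigma$.
\end{lemma}

\begin{proof}
Let $U$ be the complex whose simplices are the subsets of the products $\tau_0\times\{\tau_0,\dots,\tau_k\}$, over all flags. Let $U(\sigma)$ be the subcomplex given by the flags of faces of $\sigma$. The map $(v,\tau)\mapsto\tau$ is simplicial from $U(\sigma)$ to the barycentric subdivision of $\sigma$. The preimage of the closed simplex $\{\tau_0,\dots,\tau_k\}$ is a cone with apex $(v_0,\tau_k)$, for any $v_0\in\tau_0$. By Quillen's fiber lemma \cite{Bjorner}, $U(\sigma)$ is contractible.

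The acyclic carrier theorem gives an augmentation-preserving chain map $\Psi:C(Z)\to C(U)$ with $\Psi(\sigma)\in C(U(\sigma))$. It also shows that the composition of $\Psi$ with the projection $(v,\tau)\mapsto v$ is homotopic to the identity. By assumption, this projection and the map $f:(v,\tau)\mapsto f_\tau(v)$ are contiguous as maps $U\to Y$. We take $\Phi=f_*\circ\Psi$.
\end{proof}

\subsection{Ellipsoids adapted to a simplex}\label{sec:ellipsoids}

Let $0<h\leq h_0$, where $h_0$ is a small constant. Fix $k\leq i+1$ pairwise neighboring cells, not necessarily distinct, and consider tuples $z=(z_1,\dots,z_k)$ of coordinates in these cells. Write $g_{jl}=g_{z_jz_l}$, and define
\[
s_{jl}=1+2h-q(z_j,z_l),\qquad \Omega=\{z\in B(0,2)^k:\ s_{jl}\geq h\text{ for all }j\neq l\}.
\]
For $z\in\Omega$ and $S\subset\{1,\dots,k\}\setminus\{j\}$, let
\begin{equation}\label{eq:ellipsoid}
E_{j,S}(z)=\Big\{z_j+\xi:\ \frac{\|\xi\|^2}h+\sum_{l\in S}\frac{\dotp{g_{jl},\xi}^2}{s_{jl}^2}\leq\kappa^2\Big\},
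\end{equation}
where $\kappa$ is a small constant that depends on $K$. We write $E_j(z)$ when $S$ contains all $l\neq j$, and we let $E(z)=\prod_jE_j(z)$.

These ellipsoids vary slowly. Let $z\in B(0,1)^k$ satisfy $q(z_j,z_l)\leq1$ for all $j,l$, so that $s_{jl}\geq2h$, and let $z'\in E(z)$. By \eqref{eq:taylor}, passing from $z$ to $z'$ changes $s_{jl}$ by at most $2\kappa s_{jl}+2K\kappa^2h\leq s_{jl}/2$. It changes $g_{jl}$ by at most $2K\kappa\sqrt h$, hence it changes $\dotp{g_{jl},\xi}/s_{jl}$, at fixed $s_{jl}$, by $O(\|\xi\|/\sqrt h)$. Therefore $z'\in\Omega$, and for all $j$ and $S$,
\begin{equation}\label{eq:slow}
E_{j,S}(z)\subset C\,E_{j,S}(z')\qquad\text{and}\qquad\Vol(E_{j,S}(z))\asymp\Vol(E_{j,S}(z')).
\end{equation}
The number of products $E(z)$ needed to cover the space of simplices is thus governed by the following integral. The bound is the same as if every $E_j(z)$ were a ball of radius $\sqrt h$, and it requires no transversality.

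\begin{lemma}\label{lem:volume}
It holds that $\displaystyle\int_\Omega\frac{\dd z}{\Vol(E(z))}\lesssim h^{-km/2}$.
\end{lemma}

\begin{proof}
Let $\Delta_j=\det(I+h\sum_{l\neq j}g_{jl}g_{jl}^\top/s_{jl}^2)$, so that $\Vol(E_j(z))\asymp h^{m/2}\Delta_j^{-1/2}$. For an edge $e=\{j,l\}$, let $q_e(z)=q(z_j,z_l)$ and $b_e=\sqrt h\,\nabla q_e/s_{jl}\in(\R^m)^k$. Let $\Delta=\det(I+\sum_eb_eb_e^\top)$. It is enough to show that
\begin{equation}\label{eq:two_claims}
\prod_j\Delta_j\leq\Delta^2\qquad\text{and}\qquad\int_\Omega\Delta\,\dd z\lesssim1.
\end{equation}

Define $\Delta_j^-$ and $\Delta_j^+$ like $\Delta_j$, with the sum restricted to $l<j$ and to $l>j$ respectively. Since $\det(I+G+G')\leq\det(I+G)\det(I+G')$ for positive semidefinite matrices, we have $\Delta_j\leq\Delta_j^-\Delta_j^+$. Next, $\Delta$ is the Gram determinant of the vectors $(\mathbf 1_e,b_e)$, where the $\mathbf 1_e$ form an orthonormal basis of an auxiliary space. Sort these vectors into groups according to the larger endpoint $j$ of $e$. Let $V_j$ be the sum of the $j$-th copy of $\R^m$ and of the span of the $\mathbf 1_e$ of the $j$-th group. All earlier groups are orthogonal to $V_j$. Adding the $j$-th group therefore multiplies the Gram determinant by at least the Gram determinant of its projection on $V_j$, which is $\Delta_j^-$. Hence $\prod_j\Delta_j^-\leq\Delta$. Reversing the order gives $\prod_j\Delta_j^+\leq\Delta$, and the first inequality follows.

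For the second one, let $\chi:\R\to\R$ satisfy $\chi''(y)=\max(1+2h-y,\,y-1)^{-2}$ and $\chi'(-\infty)=0$. Then $0\leq\chi'\leq2/h$, and $\chi''(q_e)=s_{jl}^{-2}$ on $\Omega$. Consider on $B(0,2)^k$ the function
\[
\Theta(z)=K'\|z\|^2+h\sum_e\chi(q_e(z)).
\]
The terms $h\chi'(q_e)\nabla^2q_e$ of its Hessian are bounded. For a large enough constant $K'$, we thus have $\nabla^2\Theta\succeq I$ everywhere, and $\nabla^2\Theta\succeq I+\sum_eb_eb_e^\top$ on $\Omega$. The map $\nabla\Theta$ is then injective, and it is bounded independently of $h$. By a change of variables,
\[
\int_\Omega\Delta\,\dd z\leq\int_{B(0,2)^k}\det\nabla^2\Theta\,\dd z=\Vol\big(\nabla\Theta(B(0,2)^k)\big)\lesssim1.\qedhere
\]
\end{proof}

We discretize the space of ellipsoids by means of the next lemma, proved in the Appendix.

\begin{lemma}\label{lem:family}
There is a family $\cE$ of ellipsoids of $\R^m$ with the following properties. For every ellipsoid $E$, some $\widehat E\in\cE$ satisfies $E\subset\widehat E\subset6E$. For every $E$ and $\lambda\geq1$, the number of members of $\cE$ that are contained in $\lambda E$ and have volume at least $\Vol(E)/\lambda$ is bounded by a constant depending only on $m$ and $\lambda$.
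\end{lemma}

\begin{proof}[Proof of \Cref{thm:betti}]
Let $h=\min(\delta/r,h_0)$. As $r\sqrt{1+2h}\leq r+\delta$, it suffices to bound the rank of $H_i(X_1)\to H_i(X_{1+2h})$. Let $Z$ be the subcomplex of $X_1$ spanned by the unstarred vertices with coordinates in $B(0,1)$. We start with the case where $\A$ is $L$-spread.

\textit{Step 1: moving the vertices.} The definition of a spread set is invariant under affine maps, so it applies in the coordinates of a cell. For each cell and each $E\in\cE$ with $2E\subset B(0,2)$, fix a set $\mathcal N(E)$ of at most $L$ points of $\A$ in $2E$ whose convex hull contains the points of $\A$ in $E$.

Let $\tau$ be a simplex of $Z$, let $w(\tau)$ be its first vertex, and let $v\in\tau$. Let $E$ be the ellipsoid \eqref{eq:ellipsoid} centered at $v$, with $S=\tau\setminus\{v,w(\tau)\}$. As $v$ is in the convex hull of $\mathcal N(\widehat E)$, we may choose $f_\tau(v)\in\mathcal N(\widehat E)$, with the same label as $v$, such that
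\[
\dotp{g_{vw(\tau)},f_\tau(v)-v}\leq0.
\]
Since $2\widehat E\subset18E$, we have $\|f_\tau(v)-v\|\leq18\kappa\sqrt h$. Moreover, for every $v'\in\tau\setminus\{v\}$,
\[
\dotp{g_{vv'},f_\tau(v)-v}\leq18\kappa s_{vv'},\qquad\text{where } s_{vv'}=1+2h-q(v,v')\geq2h.
\]
Let $v\neq v'$ belong to both $\tau$ and $\tau'$, and let $u\in\{v,f_\tau(v)\}$ and $u'\in\{v',f_{\tau'}(v')\}$. For $\kappa$ small enough, \eqref{eq:taylor} gives $q(u,u')\leq q(v,v')+s_{vv'}=1+2h$. Two images of the same vertex share a cell, so they are adjacent as well. Thus \Cref{lem:move} applies with $Y=X_{1+2h}$. By \Cref{lem:remove}, it remains to count the pairs that occur in $\pi(\Phi(\sigma))$ for some $i$-simplex $\sigma$ of $Z$.

\textit{Step 2: counting the pairs.} There are $O(r^{-m})$ possibilities for the list of labels of $\sigma$, and we fix one. Let $z=(z_1,\dots,z_i)$ be the coordinates of the vertices of $\sigma$ other than $w(\sigma)$.

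Let $\sigma'$ be a simplex of $\Phi(\sigma)$ with $\pi(\sigma')\neq0$. If $\sigma'$ contains an image of $w(\sigma)$, then this image has the first label of $\sigma'$, so it is the vertex removed by $\pi$. Hence all the remaining vertices are of the form $f_\tau(v)$ with $\tau\subset\sigma$ and $v\neq w(\sigma)$. The set $S$ used to define $f_\tau(v)$ never contains $w(\sigma)$, because $w(\tau)=w(\sigma)$ when $w(\sigma)\in\tau$. These vertices therefore belong to sets $\mathcal N(\widehat{E_{j,S}(z)})$, which depend on $z$ only.

Attach to each pair one simplex $\sigma$ from which it arises, and the corresponding product $E(z)$. Let $z'\in\Omega$. By \eqref{eq:slow} and \Cref{lem:family}, the ellipsoids $\widehat{E_{j,S}(z)}$, over all the $z$ such that $z'\in E(z)$, take only $O(1)$ values. Hence $z'$ belongs to the products attached to $O(L^i)$ pairs. On the other hand, \eqref{eq:slow} shows that the integral of $1/\Vol(E(z'))$ over each product $E(z)\subset\Omega$ is at least a positive constant. By \Cref{lem:volume} with $k=i$, the number of pairs is $O(L^ih^{-im/2})$. This proves the second bound.

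For an arbitrary set $\A$, let $\mathcal N(E)$ consist of a single point of $\A$ in $E$, when there is one, and take $S=\tau\setminus\{v\}$. Step 1 is unchanged, the inequality for $w(\tau)$ being no longer needed. In Step 2, we let $z$ list all the vertices of $\sigma$, and apply \Cref{lem:volume} with $k=i+1$.
\end{proof}

An interval of length larger than $\delta$ contains $[k\delta/2,(k+1)\delta/2]$ for some integer $1\leq k\leq2D/\delta$. Summing \Cref{thm:betti} over $k$ gives, for $i\geq2$ and $0<\delta\leq D$,
\begin{equation}\label{eq:count}
N_i(\A,\delta)\lesssim\delta^{-(i+1)m/2-1},\qquad\text{and}\qquad N_i(\A,\delta)\lesssim L^i\delta^{-im/2-1}\ \text{ if $\A$ is $L$-spread.}
\end{equation}
By \eqref{eq:transfer}, the first bound extends to all compact $\A\subset\M$. Such bounds control Wasserstein distances through an argument from \cite{CEHM}.

\begin{lemma}\label{lem:interpolation}
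Let $\A,\B\subset\M$ be compact, with $d_H(\A,\B)\leq\eps\leq D$ and $\eps>0$. Assume that $N_i(\A,\delta)$ and $N_i(\B,\delta)$ are at most $\Lambda\delta^{-a}\log^b(2D/\delta)$ for all $\delta\leq D$. Then, for $p>a$,
\[
\OT_p^p(\dgm_i(\A),\dgm_i(\B))\leq C_{a,b,p}\,\Lambda\,\eps^{p-a}\log^b(2D/\eps).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bottleneck}, there is a matching that moves each point by at most $3\eps$. Keep the matched pairs that contain a point of length larger than $\eps$, and send all other points to the diagonal. With $N(\delta)=N_i(\A,\delta)+N_i(\B,\delta)$, the cost is at most $(3\eps)^pN(\eps)+\sum_{j\geq0}(2^{-j}\eps)^pN(2^{-j-1}\eps)$.
\end{proof}

\begin{corollary}[Wasserstein stability]\label{cor:stability}
Let $i\geq2$, $a=(i+1)m/2+1$ and $p>a$. For all compact sets $\A,\B\subset\M$, it holds that $\OT_p^p(\dgm_i(\A),\dgm_i(\B))\lesssim d_H(\A,\B)^{p-a}$.
\end{corollary}

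\section{Random samplings of submanifolds}\label{sec:random}

All we need to know about the sample is contained in the next lemma, proved in the Appendix. Subsets of $\M$ are read in the charts $\phi_\alpha$.

\begin{lemma}\label{lem:sample}
Let $b>0$. There is $C_b$ such that, for $n\geq2$ and $L=C_b\log n$, the following statements hold on an event $G_n$ of probability at least $1-n^{-b}$.
\begin{enumerate}
\item The set $\A_n$ is $CL$-spread, and $d_H(\A_n,\M)\lesssim(L/n)^{1/m}$.
\item For every ellipsoid $E\subset B(0,3)$ and every $k\leq n$, we have $\#(\A_k\cap E)\lesssim k\Vol(E)+L$.
\item Let $E\subset B(0,3)$ be an ellipsoid centered at a point $v$ of $\A_n$, let $g\in\R^m$, and let $k\leq n$ satisfy $k\geq\min(n,CL/\Vol(E))$. Then some $u\in\A_k\cap E$ satisfies $\dotp{g,u-v}\leq0$.
\end{enumerate}
\end{lemma}

Together with \eqref{eq:count}, the first item is enough for degrees $i\geq3$. In degree $2$, it gives the exponent $m+1$, and a finer argument is needed to reach $m$.

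\subsection{Degree two}\label{sec:two}

The loss in \eqref{eq:count} comes from treating each scale separately. We now build a single set of pairs that serves a whole range of scales.

\begin{proposition}\label{prop:two}
On the event $G_n$, we have $N_2(\A_n,\delta)\lesssim L^2\delta^{-m}\log^2(2D/\delta)$ for all $0<\delta\leq D$.
\end{proposition}

\begin{proof}
Fix $r\leq D$ and $h\leq h_0$, and consider the labeled complexes $X_t$ of $\A_n$. For $\theta\geq\sqrt h$, let $B_\theta$ be the set of unstarred vertices whose underlying point is in $\A_k$, where $k=\min(n,\lceil CL\theta r^{-m}h^{-(m+1)/2}\rceil)$. By the second item of \Cref{lem:sample}, each cell contains $O(L\theta h^{-(m+1)/2})$ elements of $B_\theta$.

Let $v$ be an unstarred vertex with coordinate in $B(0,3/2)$, and let $g,g'\in\R^m$ with $\|g\|\leq\theta$. Apply the third item to the ellipsoid centered at $v$ with semi-axis $h/\theta$ along $g$, and $\sqrt h$ in the other directions. We obtain $u\in B_\theta$, in the cell of $v$, such that
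\begin{equation}\label{eq:snap}
\|u-v\|\leq\sqrt h,\qquad|\dotp{g,u-v}|\leq h,\qquad\dotp{g',u-v}\leq0.
\end{equation}

Call a triangle \textit{mixed} if its vertices lie in three different cells, and let $|\sigma|$ be the maximum of $q$ over the edges of $\sigma$. Suppose that two mixed triangles of $X_t$, with $t\geq1$, differ by replacing one vertex with another of the same label. Their union is then a tetrahedron of $X_t$. So their difference is a boundary plus a combination of two triangles that are not mixed. We call such a replacement a \textit{move}.

\textit{Step 1: mixed triangles.} We construct a set $\cG$ of mixed triangles with
\begin{equation}\label{eq:G}
\#\cG\lesssim Lr^{-m}h^{-m}\log(1/h),
\end{equation}
such that for all $t\in[1,4]$, every mixed triangle $\sigma$ of $X_t$ with unstarred vertices in $B(0,1)$ is turned into a member of $\cG$ by at most three moves in $X_{t+Ch}$.

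Name the vertices of $\sigma$ as $(x,y,a)$, in such a way that $q(x,y)=|\sigma|$ and $\|g_{yx}\|\leq\|g_{xy}\|$. Let $\theta$ be the smallest number of the form $2^j\sqrt h$, with $j\geq0$, such that $\|g_{xy}\|\leq\theta$. The first move replaces $y$ by the vertex $y'\in B_\theta$ given by \eqref{eq:snap} for $g=g_{yx}$ and $g'=g_{ya}$. Let $C_1=K+1$. By \eqref{eq:taylor}, the triangle $\sigma'=(x,y',a)$ satisfies
\begin{equation}\label{eq:after}
|\sigma'|\leq|\sigma|+C_1h,\qquad q(x,y')\geq|\sigma'|-2C_1h,\qquad\|g_{xy'}\|+\sqrt h\gtrsim\theta.
\end{equation}

Now fix $\theta$, $y'$, and the labels of $x$ and $a$. Examine the triangles $\sigma'=(x,y',a)$ obtained with these data by increasing value of $|\sigma'|$. Keep $\sigma'$ unless some previously kept triangle $(\tilde x,y',\tilde a)$ satisfies
\[
\min\big(q(x,\tilde a),\,q(\tilde x,a)\big)\leq|\sigma'|+(2C_1+1)h.
\]
In that case, two moves lead from $\sigma'$ to the kept triangle, through $(x,y',\tilde a)$ or $(\tilde x,y',a)$. We let $\cG$ be the set of all kept triangles.

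Let $\sigma_k=(x_k,y',a_k)$ be the triangles kept for the fixed data. For $k\neq l$,
\begin{equation}\label{eq:apart}
q(x_l,a_k)>\max(|\sigma_k|,|\sigma_l|)+(2C_1+1)h.
\end{equation}
For $\lambda\in[0,1]$, let $F_{k,\lambda}=q(\cdot,a_k)-\lambda q(\cdot,y')$. We claim that $F_{k,\lambda}(x_l)-F_{k,\lambda}(x_k)\geq h$ for $l\neq k$. For $\lambda=0$, this follows from \eqref{eq:apart} and $q(x_k,a_k)\leq|\sigma_k|$. For $\lambda=1$, we have $F_{k,1}(x_l)>(2C_1+1)h$ by \eqref{eq:apart}, and $F_{k,1}(x_k)\leq2C_1h$ by \eqref{eq:after}. The general case follows by linearity. By \eqref{eq:taylor},
\[
\dotp{\nabla F_{k,\lambda}(x_k),x_l-x_k}+2K\|x_l-x_k\|^2\geq h.
\]
In particular $x_l\neq x_k$. Let $\omega_k(\lambda)=(4K+1)x_k-\nabla F_{k,\lambda}(x_k)$. Adding the last inequality to the one for $(l,\lambda')$ gives
\[
\dotp{\omega_l(\lambda')-\omega_k(\lambda),x_l-x_k}\geq\|x_l-x_k\|^2+2h\geq2\sqrt h\,\|x_l-x_k\|.
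\]
Hence the segments $\omega_k([0,1])$ are at distance at least $2\sqrt h$ from each other. They lie in a bounded subset of $\R^m$, and the $k$-th one has length $\|g_{x_ky'}\|$. By \eqref{eq:after}, its $\sqrt h$-neighborhood has volume $\gtrsim\theta h^{(m-1)/2}$. So $O(\theta^{-1}h^{-(m-1)/2})$ triangles are kept. There are $O(Lr^{-m}\theta h^{-(m+1)/2})$ choices for $y'$, then $O(1)$ choices for the labels, and $O(\log(1/h))$ values of $\theta$. This proves \eqref{eq:G}.

\textit{Step 2: the other triangles.} By Step 1, a $2$-cycle of $X_t$ is homologous in $X_{t+Ch}$ to a cycle $\zeta$ whose mixed triangles are all in $\cG$, and whose vertices are unstarred and in $B(0,3/2)$. Let $Z$ be the complex generated by the triangles of $\zeta$, and let $B=B_{\sqrt h}$. We define $f_\tau(v)$ as follows, making each choice independently of $\zeta$ and $t$.
\begin{itemize}\setlength\itemsep{0.1mm}
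\item If $\tau\in\cG$, then $f_\tau(v)=v$.
\item If at most one vertex $w$ of $\tau$ lies outside the cell of $v$, then $f_\tau(v)\in B$ is given by \eqref{eq:snap} with $g=0$ and $g'=g_{vw}$ (or $g'=0$ if there is no such $w$).
\item Otherwise, $\tau$ is a triangle whose other two vertices share a cell. Then $f_\tau(v)$ is the starred copy of $v$.
\end{itemize}
For two vertices in different cells, the linear terms in \eqref{eq:taylor} are nonpositive, so $q$ increases by at most $2Kh$. Thus \Cref{lem:move} applies with $Y=X_{t+C_2h}$ for some constant $C_2$.

If a triangle $\sigma$ of $\zeta$ is not mixed, every simplex of $\Phi(\sigma)$ has all its vertices in $B$, except possibly for one starred vertex. That vertex comes first and is removed by $\pi$. Hence $\pi(\Phi(\sigma))$ only involves pairs made of an edge with both ends in $B$ and the label of a neighboring cell. There are $O(L^2r^{-m}h^{-m})$ such pairs. If $\sigma\in\cG$, then $\pi(\Phi(\sigma))$ involves $O(1)$ pairs determined by $\sigma$. By \Cref{lem:remove}, at most $O(L^2r^{-m}h^{-m}\log(1/h))$ intervals contain $[t,t+C_2h]$ for some $t\in[1,4]$.

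\textit{Step 3: summing over scales.} Let $u\in\dgm_2(\A_n)$ have length larger than $\delta$. The number $\max(u_1,\delta/2)$ belongs to $[r,2r]$ for some $r=2^{-j}D\geq\delta/4$ with $j\geq1$. Write it as $r\sqrt t$. The interval of $(H_2(X_t))_t$ that corresponds to $u$ contains $[t,t+\delta/r]$. By Step 2 with $h=\min(\delta/(C_2r),h_0)\asymp\delta/r$, each of the $O(\log(2D/\delta))$ values of $r$ accounts for $O(L^2\delta^{-m}\log(2D/\delta))$ points.
\end{proof}

\subsection{Consequences for the Wasserstein convergence of persistence diagrams}

Let $p_i=m$ for $i\leq2$, and $p_i=im/2+1$ for $i\geq3$.

\begin{theorem}[Wasserstein convergence]\label{thm:convergence}
Let $\M$ be any compact $C^2$ submanifold of dimension $m$, let $i\geq0$ and let $p>p_i$. Then $\Pers_p(\dgm_i(\M))<\infty$ and, for $n\geq2$,
\[
\E\big[\OT_p^p(\dgm_i(\A_n),\dgm_i(\M))\big]\lesssim(\log n)^C\,n^{-(p-p_i)/m}.
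\]
\end{theorem}

\begin{proof}
Apply \Cref{lem:sample} with $b=i+1+p$. By \eqref{eq:low}, \eqref{eq:count} and \Cref{prop:two}, on the event $G_n$ we have
\[
N_i(\A_n,\delta)\lesssim(\log n)^C\delta^{-p_i}\log^2(2D/\delta)\qquad\text{for all }\delta\leq D.
\]
Given $\delta$, choose $n$ with $\log n\lesssim\log(2D/\delta)$, large enough that $d_H(\A_n,\M)<\delta/8$ on the nonempty event $G_n$. Then \eqref{eq:transfer} gives $N_i(\M,\delta)\lesssim\delta^{-p_i}\log^C(2D/\delta)$. In particular, $\Pers_p(\dgm_i(\M))$ is finite.

On $G_n$, we conclude by \Cref{lem:interpolation} with $\eps\asymp(\log n/n)^{1/m}$. Outside $G_n$, we match every point to the diagonal. As $\dgm_i(\A_n)$ has at most $n^{i+1}$ points, this contributes $O(n^{i+1-b})=O(n^{-p})$ to the expectation.
\end{proof}

\begin{corollary}
For $p>p_i$, the total persistence $\Pers_p(\dgm_i(\A_n))$ converges in $L^1$ to $\Pers_p(\dgm_i(\M))$. If $\varphi$ is a bounded continuous map from the half-plane $\{u_1<u_2\}$ to a Banach space, the feature $\sum_{u\in\dgm_i(\A_n)}\pers(u)^p\varphi(u)$ converges in probability to the corresponding feature of $\M$.
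\end{corollary}

\begin{proof}
The quantity $\Pers_p^{1/p}$ is the $\OT_p$ distance to the empty diagram, so it is $1$-Lipschitz. The feature map is continuous for $\OT_p$ by \cite[Proposition 5.1]{DL}.
\end{proof}

\section{Submanifolds on which convergence fails}\label{sec:lower}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $m\geq2$. In each of the following cases, $\E[\OT_p^p(\dgm_i(\A_n),\dgm_i(\M))]$ stays bounded away from $0$ for $1\leq p\leq a$, and tends to $+\infty$ for $1\leq p<a$.
\begin{enumerate}
\item The submanifold $\M$ and the degree $i$ are arbitrary, and $a=m$.
\item The degree satisfies $2\leq i\leq m+1$, $\M$ is the submanifold $\M_{m,i}$ defined in \eqref{eq:example}, and $a=im/2$.
\item The degree is $i=m+1$, $\M$ is the image of any $C^2$ embedding that is sufficiently $C^1$-close to the inclusion $\Sph^m\subset\R^d$, and $a=m(m+1)/2$.
\item The degree satisfies $i>m+1$, $\M$ is a suitable union of round spheres, and $a=\lfloor\frac{i+1}{m+2}\rfloor m(m+1)/2$.
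\end{enumerate}
\end{theorem}

\Cref{thm:convergence,thm:lower} together give \eqref{eq:summary}. The third case covers an open set of embeddings, so it cannot be excluded by a genericity assumption. Its proof also shows that a sample of $\Sph^m$ has on average at least $cn^{(m+1)/2}$ points in its PD of degree $m+1$. The proof of the second case shows that the exponent $im/2$ in \Cref{thm:betti} is optimal.

In each case, we will find $\eta=\eta_n\to0$ such that, for large $n$,
\begin{equation}\label{eq:goal}
\E[N_i(\A_n,c\eta)]\gtrsim\eta^{-a}.
\end{equation}
This is enough. Indeed, if $\Pers_p(\dgm_i(\M))=\infty$, the distance from $\dgm_i(\M)$ to any finite diagram is infinite. Otherwise, $N_i(\M,c\eta/2)=o(\eta^{-p})$. A point of length larger than $c\eta$ is either matched to a point of length larger than $c\eta/2$, or moved by at least $c\eta/4$. Hence $\E[\OT_p^p]\gtrsim\eta^{p-a}-o(1)$.

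\begin{proof}[Proof of case 1]
Let $\eta=n^{-1/m}$, and choose $cn$ points of $\M$ at mutual distances at least $10\eta$. Around each of them, draw a regular $(2i+2)$-gon of radius $\eta$ in a tangent plane. Its vertices are at distance $o(\eta)$ from $\M$. Let $\gamma$ be a small constant. With probability bounded below, the sample has exactly one point within $\gamma\eta$ of each vertex, and no other point within $5\eta$ of the center. For $t$ in a fixed interval of length $2\gamma\eta$ just below $2\eta$, these $2i+2$ points are then isolated from the rest of the sample, and only opposite points are nonadjacent. They span the boundary of a cross-polytope, which is an $i$-sphere. This gives \eqref{eq:goal} with $a=m$.
\end{proof}

The other cases rely on features at macroscopic scales, created by maximal simplices. Call a set $\sigma\subset\M$ of $i+1$ points \textit{$\gamma$-flexible} if its points are at distance at least $\gamma$ from each other and if, for every proper face $\tau$ and every $v\in\tau$, there is a unit vector $\xi\in T_v\M$ with $\dotp{\xi,w-v}\geq\gamma$ for all $w\in\tau\setminus\{v\}$.

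\begin{lemma}\label{lem:maximal}
Let $i\geq2$ and $\gamma>0$. There are $c,C>0$, depending on $\M$, $i$ and $\gamma$, with the following property. Let $\A\subset\M$ be finite with $d_H(\A,\M)\leq c$, and let $t_0<t_1<t_2$ with $t_1-t_0\leq c$. Let $\Sigma$ be a set of $\gamma$-flexible $i$-simplices, with diameters in $(t_0,t_1]$, that are maximal simplices of $\Rips_{t_2}(\A)$. Then at least $\#\Sigma-C$ points $u\in\dgm_i(\A)$ satisfy $t_0<u_1\leq t_1$ and $u_2>t_2$.
\end{lemma}

\begin{proof}
Assume that $\Sigma$ is nonempty, and let $Y$ be the complex obtained from $\Rips_{t_1}(\A)$ by removing the simplices of $\Sigma$. Let $\kappa$ be a small constant, and take $c\leq\kappa^2$. Fix $\sigma\in\Sigma$. For a proper face $\tau$ and $v\in\tau$, let $f_\tau(v)\in\A$ be a point at distance $O(\kappa^2)$ from $v+\kappa\xi$, with $\xi$ given by flexibility.

Let $v\neq v'$ belong to both $\tau$ and $\tau'$. Replacing $v$ by $f_\tau(v)$, or $v'$ by $f_{\tau'}(v')$, or both, decreases the squared distance by at least $2\kappa\gamma-O(\kappa^2)\geq\kappa\gamma$. The sets $\tau_0\cup f(F)$ of \Cref{lem:move} are therefore simplices of $\Rips_{t_1}(\A)$. They lie within $2\kappa$ of a set of at most $i$ points, so they are not in $\Sigma$ if $4\kappa<\gamma$. By \Cref{lem:move}, for $c$ small enough, $\partial\sigma$ is homologous in $Y$ to a cycle of $\Rips_{t_1-3c}(\A)$.

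Since $\Rips_{t_1-2c}(\A)\subset Y$, the classes of the cycles $\partial\sigma$ span a subspace of $H_{i-1}(Y)$ of dimension at most $\beta_{i-1}^{t_1-3c,t_1-2c}(\A)$. By \Cref{thm:betti}, this is at most a constant $C$. Thus the combinations of simplices of $\Sigma$ that can be completed by a chain of $Y$ into a cycle form a space of dimension at least $\#\Sigma-C$.

By maximality, the coefficient of each $\sigma\in\Sigma$ vanishes on the boundaries of $\Rips_{t_2}(\A)$. It also vanishes on the chains of $\Rips_{t_0}(\A)$. The image of $H_i(\Rips_{t_1}(\A))$ in $H_i(\Rips_{t_2}(\A))$, modulo that of $H_i(\Rips_{t_0}(\A))$, therefore has dimension at least $\#\Sigma-C$. This dimension is the number of points in the statement.
\end{proof}

By \Cref{lem:sample}, the event $d_H(\A_n,\M)>c$ has probability $O(n^{-b})$ for every $b$. Since $\#\Sigma\leq n^{i+1}$, we may ignore it when taking expectations below.

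\begin{proof}[Proof of case 2]
Let $e_0,\dots,e_i$ be the standard basis of $\R^{i+1}$, and let $\nu_0,\dots,\nu_i\in\R^i$ be unit vectors with $\dotp{\nu_j,\nu_l}=-1/i$ for $j\neq l$. Define
\begin{equation}\label{eq:example}
\M_{m,i}=\bigcup_{j=0}^i\{(2e_j,\nu_j\otimes x):\ x\in\Sph^m\}\subset\R^{i+1}\times(\R^i\otimes\R^{m+1}).
\end{equation}
This is a union of $i+1$ disjoint unit spheres. Consider one point on each of them, given by $z=(z_0,\dots,z_i)\in(\Sph^m)^{i+1}$. Let $a_{jl}=\dotp{z_j,z_l}+1/i$ and $t_*^2=10-2/i^2$. The squared distance between the $j$-th and the $l$-th point is $t_*^2+2a_{jl}/i$, and
\begin{equation}\label{eq:sos}
\sum_{j<l}a_{jl}=\frac12\|z_0+\dots+z_i\|^2.
\end{equation}
Let $\eta=n^{-2/(m+i-1)}$, and let $T(\eta)$ be the set of tuples such that $a_{jl}\leq\eta$ for all $j\neq l$. By \eqref{eq:sos}, such tuples satisfy $|a_{jl}|\lesssim\eta$ and $\|\sum_jz_j\|\lesssim\sqrt\eta$. They are therefore close to centered regular simplices. Any $i$ vertices of such a simplex are linearly independent, so for large $n$ the tuples of $T(\eta)$ are $\gamma$-flexible for a fixed $\gamma>0$.

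\textit{Volume of $T(\eta)$.} The Gram matrix is a submersion at linearly independent tuples, and $i\leq m+1$. Hence the tuples $(z_1,\dots,z_i)$ with all $|a_{jl}|\leq c\eta$ have volume $\gtrsim\eta^{i(i-1)/2}$. For such a tuple, the unit vector $u_0$ opposite to $z_1+\dots+z_i$ satisfies $\dotp{u_0,z_l}=-1/i+O(c\eta)$ for $l\geq1$. Let $z_0=\sqrt{1-\|\xi\|^2}\,u_0+\xi$ with $\xi\perp u_0$. Write $\xi=\xi'+\xi''$, where $\xi'$ is in the span of $z_1,\dots,z_i$ and $\xi''$ is orthogonal to it. These components range over spaces of dimensions $i-1$ and $m+1-i$. For $c$ small, $z\in T(\eta)$ as soon as $\|\xi'\|\leq c\eta$ and $\|\xi''\|\leq c\sqrt\eta$. These points $z_0$ have volume $\asymp\eta^{(m+i-1)/2}=1/n$. Hence $\Vol(T(\eta))\gtrsim\eta^{i(i-1)/2}/n$.

\textit{Maximality.} Let $t_0^2=t_*^2-\eta$, $t_1^2=t_*^2+2\eta/i$ and $t_2^2=t_*^2+4\eta/i$. By \eqref{eq:sos}, every $z\in T(\eta)$ has diameter in $(t_0,t_1]$. Let $u$ be a point of the $j$-th sphere within distance $t_2$ of all the points of $z$. Replacing $z_j$ by $u$ gives a tuple of $T(2\eta)$. Hence $\|u-z_j\|\lesssim\sqrt\eta$, and $|\dotp{u-z_j,z_l}|\lesssim\eta$ for all $l\neq j$. Any $i-1$ of these vectors $z_l$ have uniformly independent projections on $z_j^\perp$. So $u$ belongs to a set of volume $O(\eta^{i-1}\eta^{(m+1-i)/2})=O(1/n)$. With probability bounded below, no other sample point falls in these sets, and $z$ is then maximal in $\Rips_{t_2}(\A_n)$.

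The expected number of such maximal simplices is thus $\gtrsim n^i\eta^{i(i-1)/2}=\eta^{-im/2}$. By \Cref{lem:maximal},
\begin{equation}\label{eq:sharp}
\E[\beta_i^{t_1,t_2}(\A_n)]\gtrsim\eta^{-im/2},\qquad\text{where } t_2-t_1\asymp\eta,
\end{equation}
which gives \eqref{eq:goal}. The only property of the sample size that we used is that it is of order $\eta^{-(m+i-1)/2}$.
\end{proof}

\begin{proof}[Proof of case 3]
Let $\iota:\Sph^m\to\R^d$ be the embedding, let $\eta=n^{-1/m}$, and let $e=\binom{m+2}2$. Consider the map that sends $z\in(\Sph^m)^{m+2}$ to the vector $(\|\iota z_j-\iota z_l\|^2)_{j<l}\in\R^e$, taken modulo $(1,\dots,1)$.

When $\iota$ is the inclusion, this map vanishes at the inscribed regular simplices, and it is a submersion there. Indeed, a linear form that vanishes on the image of its differential is given by weights $\omega_{jl}=\omega_{lj}$ of sum zero, such that $\sum_{l\neq j}\omega_{jl}z_l\in\R z_j$ for every $j$. The only linear relation between the $z_l$ is $\sum_lz_l=0$. So the weights are all equal, hence zero.

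Fix a small neighborhood $W$ of the set of regular simplices. If $\iota$ is $C^1$-close to the inclusion, the map still has a regular zero in $W$. The set $T$ of tuples of $W$ whose edge lengths differ by at most $\eta$ thus has volume $\gtrsim\eta^{e-1}$. These tuples are $\gamma$-flexible for a fixed $\gamma$, because any $m+1$ vertices of a regular simplex are linearly independent.

Let $z\in T$ have diameter $t$, and let $\iota u$ be within distance $t+2\eta$ of every $\iota z_l$. For the inclusion, a regular simplex and $\eta=0$, this means that $\dotp{u,z_l}\geq-1/(m+1)$ for all $l$. Then $u$ is a unit vector in the convex hull of the $z_l$, that is, a vertex. By compactness, if $W$ is small, $\iota$ is close to the inclusion and $n$ is large, then $u$ is close to some vertex $z_j$. The gradients at $z_j$ of the distances to the other $m+1$ vertices positively span the tangent space. One of these distances therefore increases by at least $c\|u-z_j\|$ when $z_j$ is replaced by $u$, which forces $\|u-z_j\|\lesssim\eta$. As before, $u$ belongs to a set of volume $O(1/n)$.

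The expected number of simplices in $T$ that are still maximal at scale $t+2\eta$ is thus $\gtrsim n^{m+2}\eta^{e-1}=\eta^{-m(m+1)/2}$. Sort them by diameter, and apply \Cref{lem:maximal} with $(t_0,t_1,t_2)=(k\eta,(k+1)\eta,(k+2)\eta)$ for each of the $O(1/\eta)$ relevant integers $k$. Different values of $k$ give different points of the PD. We obtain
\[
\E[N_{m+1}(\A_n,\eta)]\geq c\eta^{-m(m+1)/2}-C\eta^{-1},
\]
which gives \eqref{eq:goal} since $m\geq2$.
\end{proof}

\begin{proof}[Proof of case 4]
Write $i+1=k(m+2)+l$ with $0\leq l<m+2$. After a translation, $\M_{m,m+1}$ lies on the sphere of radius $R$ about the origin, where $R^2=5-4/(m+2)$. Its critical scale $t_*$ satisfies $2R^2<t_*^2<4R^2$. Place $k$ copies of it in mutually orthogonal subspaces. In each of $l$ further orthogonal directions, add two very small $m$-spheres, centered at the two points at distance $R$ from the origin. Let $\M$ be the union.

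With probability tending to $1$, each component of $\M$ contains at least $cn$ sample points. For $t$ close to $t_*$, the complex $\Rips_t(\A_n)$ is then the join of the Rips complexes of the $k$ copies and of $l$ complexes made of two disjoint simplices. By the K\"unneth formula for joins, $\beta_i^{t_1,t_2}(\A_n)$ is at least the product of the numbers $\beta_{m+1}^{t_1,t_2}$ of the $k$ copies. Conditionally on the number of points in each copy, the $k$ samples are independent and i.i.d. Applying \eqref{eq:sharp} to each of them with $\eta=n^{-1/m}$ gives \eqref{eq:goal}.
\end{proof}

\section{Conclusion}

In the degrees that are usually computed, namely $0$, $1$ and $2$, Rips PDs of manifold samples behave as well as one could hope: for $m\geq2$, they converge exactly when $p>m$, whatever the submanifold. From degree $3$ on, short-lived features at macroscopic scales can dominate the diagram, and the exponent has to grow with the degree.

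The main limitation of this work is the gap in \eqref{eq:summary} for $i\geq3$. We expect the value $im/2$ to be the correct one for $i\leq m+1$. Proving it would require treating all scales at once, as we did in degree $2$. It would also be interesting to find the critical exponent of generic submanifolds, to know whether the exponent $m$ holds in degree $2$ for arbitrary subsets of $\M$, and to allow for noise.

\appendix

\section{Proofs of additional lemmas}

\begin{proof}[Proof of \Cref{lem:family}]
Say that $E$ and $E'$ are close if $E\subset2E'$ and $E'\subset2E$. Let $\cE_0$ be a maximal family in which no two distinct ellipsoids are close, and let $\cE=\{2E':E'\in\cE_0\}$. Any $E$ is close to some $E'\in\cE_0$, and then $E\subset2E'\subset6E$.

For the second property, apply an affine map that turns $E$ into the unit ball. This preserves closeness. The ellipsoids under consideration then range over a compact set that depends only on $m$ and $\lambda$, and so do their halves. The latter set is covered by finitely many open sets, in each of which any two ellipsoids are close. Each of these open sets contains at most one member of $\cE_0$.
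\end{proof}

\begin{proof}[Proof of \Cref{lem:sample}]
The sets $\phi_\alpha(E)$, where $E\subset B(0,3)$ is an ellipsoid, form a class of finite VC dimension. Let $P_k$ be the empirical measure of the first $k$ points. The relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL} state that, with probability at least $1-\epsilon$, every set of such a class satisfies
\[
P-P_k\leq\sqrt{P\ell/k}\qquad\text{and}\qquad P_k-P\leq\sqrt{P_k\ell/k},
\]
where $\ell=O(\log(2k)+\log(1/\epsilon))$. Take $\epsilon=n^{-b-1}$ and a union bound over $k\leq n$. As $P(\phi_\alpha(E))\asymp\Vol(E)$, we obtain an event $G_n$ on which, for all $k\leq n$ and all $E$,
\begin{equation}\label{eq:vc}
ck\Vol(E)-L\leq\#(\A_k\cap E)\leq Ck\Vol(E)+L.
\end{equation}
This gives the second item. Applied to balls, it also gives the bound on the Hausdorff distance.

For the third item, if $k=n$ we take $u=v$. Otherwise, the half of $E$ on which $\dotp{g,\cdot-v}\leq0$ contains a translate of $\frac12E$, and this translate meets $\A_k$ by \eqref{eq:vc}.

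It remains to see that $\A_n$ is spread. The ball $B(0,2)$ contains $O(1)$ small balls such that, however one picks a point in each of them, the convex hull of these points contains $\overline B(0,1)$. Transport them by an affine map sending $\overline B(0,1)$ to $E$. If $n\Vol(E)\geq CL$, each of the resulting ellipsoids contains a sample point by \eqref{eq:vc}, and we use these $O(1)$ points. Otherwise, $E$ contains $O(L)$ sample points, and we use all of them.
\end{proof}

\end{document}
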